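\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}

\begin{document}

\begin{center}
{\Large\bfseries Ball Rigidity for the Best Fractional Sobolev Constant:\\ A Short Proof by Chords and Truncation\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Djitte, Fall, and Weth left open whether balls are the only volume-constrained local minimizing domains for the best fractional Sobolev constant $\lambda_{s,p}$ when $1<p<2$. Deng recently showed that they are, among $C^3$ domains, using moving planes and a boundary expansion derived from pseudodifferential calculus. We give a short proof, valid for $C^{1,1}$ domains and all subcritical $p$. As usual, the Hadamard formula shows that a minimizer $u$ has $u/\delta^s$ constant on the boundary. From there the argument is elementary. An integral inequality bounds the spread of the midpoints of parallel chords of the superlevel sets of a function $v$ by the failure of $\Ds v$ to be constant on level sets. For smooth truncations of $u$, the boundary condition and dominated convergence make this bound tend to zero. Hence $u$ is radial and nonincreasing. No moving planes, corner lemma, or higher boundary regularity are needed.
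\end{abstract}

\noindent\textbf{Keywords:} fractional Laplacian; shape optimization; overdetermined problem; Steiner symmetry; truncation

\section{Introduction}

Fix $N\ge1$ and $0<s<1$. With $c_{N,s}=\pi^{-N/2}s4^s\Gamma(\frac N2+s)/\Gamma(1-s)$, the fractional Laplacian and its energy are
\[
\Ds u(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\qquad
[u]_s^2=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy.
\]
For a bounded open set $\Omega\subset\R^N$, let $\mathcal H_0^s(\Omega)$ be the completion of $C_c^\infty(\Omega)$ under $[\,\cdot\,]_s$, and let $\delta(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$. We study
\begin{equation}\label{eq:lambda}
\lambda_{s,p}(\Omega)=\inf\bigl\{[u]_s^2:u\in\mathcal H_0^s(\Omega),\ \|u\|_{L^p(\Omega)}=1\bigr\},
\qquad 1\le p<2_s^*,
\end{equation}
where $2_s^*=2N/(N-2s)$ if $N>2s$ and $2_s^*=\infty$ otherwise.

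By a \emph{deformation} we mean a family $(\Phi_t)_{|t|<t_0}$ of diffeomorphisms of $\R^N$, smooth in $(t,x)$, which equal the identity for $t=0$ and outside a fixed compact set. We call $\Omega$ a \emph{volume-constrained local minimizing domain} if, for every deformation with $|\Phi_t(\Omega)|\equiv|\Omega|$, one has $\lambda_{s,p}(\Phi_t(\Omega))\ge\lambda_{s,p}(\Omega)$ for small $|t|$. Local minimality in the sense of \cite{DFW} or \cite{Deng}, where less regular families are also admitted, implies this property.

Djitte, Fall, and Weth~\cite{DFW} showed that such a domain, if of class $C^3$, is a ball when $p=1$ or $p\ge2$. Their Hadamard formula leads to an overdetermined problem, to which they applied the moving-plane theorem of Fall and Jarohs~\cite{FJ}. That theorem needs a Lipschitz nonlinearity, so the range $1<p<2$ was left open. Djitte and Minlend~\cite{DM} treated convex $C^{1,1}$ domains in this range by differentiating $\lambda_{s,p}$ along a continuous Steiner symmetrization. Deng~\cite{Deng} then settled the question for all $C^3$ domains. His proof moves the planes with a weighted narrow-domain principle. To apply the corner lemma, it expands $u/\delta^s$ in powers of $\delta$, with a possible logarithm, up to a $C^{1,\eps}$ remainder. The expansion relies on pseudodifferential operators with nonsmooth symbols and on higher-order boundary Schauder estimates.

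We prove Deng's theorem without these tools. His statement is the case $1<p<2$, $\partial\Omega\in C^3$ of the following one.

\begin{theorem}[Main theorem]\label{thm:main}
Let $N\ge1$, $0<s<1$, and $1\le p<2_s^*$. Every bounded $C^{1,1}$ domain in $\R^N$ that is a volume-constrained local minimizing domain for $\lambda_{s,p}$ is a ball.
\end{theorem}

We deduce it from a symmetry result in which the form of the nonlinearity plays no role.

\begin{theorem}[Overdetermined rigidity]\label{thm:rigid}
Let $\Omega\subset\R^N$ be a nonempty bounded open set of class $C^1$, and let $f:(0,\infty)\to\R$ be continuous. Assume that $u\in C(\R^N)\cap C^2(\Omega)$ satisfies $|\nabla u|\le C\delta^{s-1}$ in $\Omega$, that $u/\delta^s$ extends continuously to $\overline\Omega$, and that
\begin{equation}\label{eq:over}
\begin{cases}
\Ds u=f(u),\quad u>0,&\text{in }\Omega,\\
u=0,&\text{in }\R^N\setminus\Omega,\\
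u/\delta^s=C_0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for a constant $C_0>0$. Then $\Omega$ is a ball, and $u$ is radial and nonincreasing about its center.
\end{theorem}

To describe the argument, fix a convex function $\Theta\in C^\infty(\R)$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,\infty)$. For $\eps>0$ define the truncation
\begin{equation}\label{eq:trunc}
v_\eps=\eps\,\Theta(u/\eps)\in C_c^2(\Omega).
\end{equation}
We prove two estimates. The first is that, for every continuous function $g$,
\begin{equation}\label{eq:first}
\mathcal A_\eps\le C\int_\Omega\bigl|\Ds v_\eps-g(u)\bigr|\,|\nabla v_\eps|\,dx,
\end{equation}
with $C$ independent of $\eps$ and $g$. Here $\mathcal A_\eps\ge0$ measures how far the chords of the superlevel sets in a given direction are from being bisected by a single perpendicular hyperplane. The second is that the right-hand side of \eqref{eq:first} tends to $0$ as $\eps\to0$, for suitable $g=g_\eps$. The reason is that, by the boundary condition, $u$ looks like the same half-space profile near every boundary point. The error caused by truncation is therefore, to leading order, a function of $u$ alone.

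Inequality \eqref{eq:first} is an infinitesimal form of Brock's continuous Steiner symmetrization~\cite{Brock00}, although no symmetrization has to be constructed. The sign of the interaction of two intervals (Lemma~\ref{lem:two}) is the mechanism of Carrillo, Hittmeir, Volzone, and Yao~\cite{CHVY}. Delgadino and Vaughan~\cite{DV} carried it over to $[\,\cdot\,]_s$ by regularizing the kernel, as we do, and expressed the derivative of the energy through the endpoints of the intervals. Both papers slow down the low levels in order to preserve the support. Brock~\cite{Brock16} combined truncation with symmetrization for local overdetermined problems, and a boundary-layer limit for cutoffs depending on $\delta$ appears in \cite[Proposition~2.4]{DFW}. What we add is the form \eqref{eq:first}, with a free function $g$, and the observation that $g$ can absorb the nonlocal truncation error.

Section~2 derives the overdetermined condition. It quotes from \cite{DFW} the basic regularity of minimizers and the Hadamard formula, and these are the only results from the literature used for Theorem~\ref{thm:main}. Sections~3 and~4 contain the two estimates, and Section~5 proves the two theorems.

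\section{Minimizers and the Overdetermined Condition}

In this section $\Omega$ is a bounded $C^{1,1}$ domain with inner unit normal $\nu$, and $1\le p<2_s^*$.

\subsection{The equation and the regularity of minimizers}

The infimum in \eqref{eq:lambda} is attained, and each nonnegative minimizer is a weak solution of
\begin{equation}\label{eq:EL}
\Ds u=\lambda_{s,p}(\Omega)u^{p-1}\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega.
\end{equation}

\begin{lemma}[{Regularity, \cite[Lemma~2.3]{DFW}}]\label{lem:reg}
Every nonnegative minimizer $u$ belongs to $C^s(\R^N)\cap C^\infty(\Omega)$. The quotient $\psi=u/\delta^s$ extends to a continuous, strictly positive function on $\overline\Omega$, and $|\nabla\psi|\le C\delta^{\alpha-1}$ near $\partial\Omega$ for some $\alpha\in(0,1)$.
\end{lemma}

In particular, \eqref{eq:EL} holds pointwise, and the product rule gives $|\nabla u|\le C\delta^{s-1}$ in $\Omega$.

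\subsection{The shape derivative}

\begin{theorem}[{Hadamard formula, \cite[Theorem~1.1]{DFW}}]\label{thm:had}
For every deformation $(\Phi_t)$, with $X=\partial_t\Phi_t|_{t=0}$, the right derivative of $t\mapsto\lambda_{s,p}(\Phi_t(\Omega))$ at $0$ exists and equals
\[
\min_u\ \Gamma(1+s)^2\int_{\partial\Omega}(u/\delta^s)^2\,X\cdot\nu\,d\sigma,
\]
where $u$ ranges over the positive minimizers in \eqref{eq:lambda}.
\end{theorem}

The next step is the usual Lagrange multiplier argument, as in \cite{DFW,Deng}.

\begin{proposition}[The boundary quotient is constant]\label{prop:const}
If $\Omega$ is a volume-constrained local minimizing domain and $u$ is a positive minimizer, then $\psi=u/\delta^s$ is a positive constant on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $X,Y\in C_c^\infty(\R^N;\R^N)$ satisfy $\int_\Omega\operatorname{div}X=0$ and $\int_\Omega\operatorname{div}Y=1$. By the implicit function theorem, the equation $\int_\Omega\det(\mathrm{Id}+t\,DX+\gamma\,DY)\,dx=|\Omega|$ has a smooth solution $\gamma(t)$ near $t=0$, with $\gamma(0)=\gamma'(0)=0$. Then $\Phi_t=\mathrm{id}+tX+\gamma(t)Y$ is a deformation with initial velocity $X$ that preserves the volume of $\Omega$. Minimality and Theorem~\ref{thm:had} give $\int_{\partial\Omega}\psi^2X\cdot\nu\,d\sigma\ge0$, and replacing $X$ by $-X$ gives equality.

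Thus $\int_{\partial\Omega}\psi^2X\cdot\nu\,d\sigma$ vanishes whenever $\int_{\partial\Omega}X\cdot\nu\,d\sigma$ does. So there is $\kappa\in\R$ with $\int_{\partial\Omega}(\psi^2-\kappa)X\cdot\nu\,d\sigma=0$ for all $X\in C_c^\infty(\R^N;\R^N)$. Hence $\psi^2=\kappa$ on $\partial\Omega$, and $\psi>0$ by Lemma~\ref{lem:reg}.
\end{proof}

\section{An Inequality for the Midpoints of Chords}

In Sections~3 and~4, $\Omega$ and $u$ are as in Theorem~\ref{thm:rigid}, and $v_\eps$ is given by \eqref{eq:trunc}. The present section uses neither the equation nor the condition on $u/\delta^s$. Choose $R$ with $\Omega\subset B_R(0)$, and write $x=(t,z)\in\R\times\R^{N-1}$. For $N=1$ the variable $z$ is omitted.

\subsection{Chords}

A \emph{chord} $I$ consists of a point $z_I\in\R^{N-1}$, a height $h_I>0$, and a connected component $(t_I^-,t_I^+)$ of the open set $\{t:u(t,z_I)>h_I\}$. Its endpoints and its midpoint coordinate are
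\[
x_I^\pm=(t_I^\pm,z_I),\qquad m_I=\tfrac12(t_I^-+t_I^+).
\]
They satisfy
\begin{equation}\label{eq:ends}
u(x_I^-)=u(x_I^+)=h_I,\qquad x_I^\pm\in\Omega,\qquad |m_I|\le R.
\end{equation}
Define measures $\mu$ and $\mu_\eps$ on the set of chords by
\[
\int\phi\,d\mu=\int_{\R^{N-1}}\int_0^\infty\sum_{I:\ z_I=z,\ h_I=h}\phi(I)\,dh\,dz,
\qquad d\mu_\eps(I)=\Theta'(h_I/\eps)\,d\mu(I).
\]
For measurability, enumerate $\mathbb Q$ and label each chord by the first rational in its interval. The endpoints of the component containing a given rational are semicontinuous in $(z,h)$. The set of chords thus becomes a countable disjoint union of Borel subsets of $\R^{N-1}\times(0,\infty)$. On each of them $\mu$ is Lebesgue measure and $t_I^\pm$ are Borel functions.

Since $v_\eps(x)=\int_0^{u(x)}\Theta'(h/\eps)\,dh$, every Borel function $\varphi\ge0$ satisfies
\begin{equation}\label{eq:cake}
\int_{\R^N}\varphi\,v_\eps\,dx=\int\biggl(\int_{t_I^-}^{t_I^+}\varphi(t,z_I)\,dt\biggr)d\mu_\eps(I).
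\end{equation}
A point is an endpoint of at most two chords. The one-dimensional area formula for $u(\cdot,z)$ therefore gives
\begin{align}
\int\bigl(\varphi(x_I^-)+\varphi(x_I^+)\bigr)\,d\mu_\eps(I)
&\le2\int_{\R^{N-1}}\int_0^\infty\Theta'(h/\eps)\sum_{t:\,u(t,z)=h}\varphi(t,z)\,dh\,dz\notag\\
&=2\int_\Omega\varphi\,|\partial_1v_\eps|\,dx.\label{eq:area}
\end{align}
Taking $\varphi=1$ shows that $\mu_\eps$ is finite.

\subsection{The interaction of two chords}

For $0<\eta\le1$, let $k_\eta(x)=c_{N,s}(|x|^2+\eta)^{-N/2-s}$. For chords $I,J$, put
\begin{equation}\label{eq:F}
F_\eta(I,J)=-\int_{t_I^-}^{t_I^+}\!\int_{t_J^-}^{t_J^+}\partial_1k_\eta(t-\tau,z_I-z_J)\,d\tau\,dt.
\end{equation}
For fixed $\eta$ this function is bounded. Since $\partial_1k_\eta$ is odd, $F_\eta(J,I)=-F_\eta(I,J)$.

\begin{lemma}[Sign of the interaction]\label{lem:two}
If $m_I\ne m_J$ and $0<\eta\le1$, then
\[
(m_I-m_J)F_\eta(I,J)\ge(m_I-m_J)F_1(I,J)>0.
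\]
\end{lemma}

\begin{proof}
By antisymmetry we may assume $D=m_I-m_J>0$. Let $\ell(r)$ be the length of $(t_I^-,t_I^+)\cap(t_J^-+r,t_J^++r)$. Substituting $r=t-\tau$ in \eqref{eq:F} gives
\[
F_\eta(I,J)=(N+2s)c_{N,s}\int_0^\infty\frac{r\,\bigl(\ell(r)-\ell(-r)\bigr)}{(r^2+|z_I-z_J|^2+\eta)^{N/2+s+1}}\,dr.
\]
The overlap $\ell(r)$ is a nonincreasing function of $|r-D|$, so the numerator is nonnegative. Its integral over $(0,\infty)$ is $\int_\R r\ell(r)\,dr=D\int_\R\ell(r)\,dr>0$. Hence $F_\eta(I,J)$ is positive and decreasing in $\eta$.
\end{proof}

\begin{proposition}[Midpoint inequality]\label{prop:mid}
For every $\eps>0$ and every continuous $g:(0,\infty)\to\R$,
\[
\mathcal A_\eps:=\iint(m_I-m_J)F_1(I,J)\,d\mu_\eps(I)\,d\mu_\eps(J)
\le4R\int_\Omega\bigl|\Ds v_\eps-g(u)\bigr|\,|\nabla v_\eps|\,dx.
\]
\end{proposition}

\begin{proof}
Set
\[
w_\eta(x)=\|k_\eta\|_{L^1}v_\eps(x)-(k_\eta*v_\eps)(x)
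=\frac12\int_{\R^N}\bigl(2v_\eps(x)-v_\eps(x+y)-v_\eps(x-y)\bigr)k_\eta(y)\,dy.
\]
As $v_\eps\in C_c^2(\R^N)$, the second expression shows that $w_\eta\to\Ds v_\eps$ uniformly as $\eta\to0$. For each chord $I$ we have $v_\eps(x_I^-)=v_\eps(x_I^+)$, so the first expression and \eqref{eq:cake} give
\[
w_\eta(x_I^+)-w_\eta(x_I^-)
=\int_{\R^N}\bigl(k_\eta(x_I^--y)-k_\eta(x_I^+-y)\bigr)v_\eps(y)\,dy
=\int F_\eta(I,J)\,d\mu_\eps(J).
\]
Multiply by $2m_I$ and integrate in $I$. The antisymmetry of $F_\eta$ and Lemma~\ref{lem:two} yield
\[
2\int m_I\bigl(w_\eta(x_I^+)-w_\eta(x_I^-)\bigr)\,d\mu_\eps(I)
=\iint(m_I-m_J)F_\eta(I,J)\,d\mu_\eps(I)\,d\mu_\eps(J)\ge\mathcal A_\eps.
\]
Now let $\eta\to0$, and put $E=\Ds v_\eps-g(u)$. By \eqref{eq:ends}, $g(u)$ takes the same value at both ends of each chord. Therefore
\[
\mathcal A_\eps\le2\int m_I\bigl(E(x_I^+)-E(x_I^-)\bigr)\,d\mu_\eps(I)
\le2R\int\bigl(|E(x_I^+)|+|E(x_I^-)|\bigr)\,d\mu_\eps(I),
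\]
and \eqref{eq:area} with $\varphi=|E|$ finishes the proof.
\end{proof}

\section{The Equation for the Truncations}

The quotient $\psi=u/\delta^s$ is continuous and positive on $\overline\Omega$, so
\begin{equation}\label{eq:comp}
C^{-1}\delta^s\le u\le C\delta^s\qquad\text{in }\R^N.
\end{equation}
Here and below, constants depend only on $N$, $s$, $\Omega$, $u$, and $\Theta$.

\subsection{A chain rule}

For $x\in\Omega$, $a>0$, and $r\ge0$, introduce the rescaled solution and the Taylor remainder
\[
U_x(y)=\frac{u(x+\delta(x)y)}{u(x)},
\qquad
T_a(r)=\Theta(ar)-\Theta(a)-a\Theta'(a)(r-1).
\]
By \eqref{eq:comp} and the gradient bound, $0\le U_x(y)\le C(1+|y|)^s$ for all $y$, and $|\nabla U_x(y)|\le C$ for $|y|\le\frac12$. Since $U_x(0)=1$, it follows that $|U_x(y)-1|\le C\min\{|y|,|y|^s\}$.

Next, $T_a(1)=T_a'(1)=0$. Because $\Theta''$ is supported in $[1,2]$, we have $0\le T_a''(r)=a^2\Theta''(ar)\le Cr^{-2}$. Hence
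\begin{equation}\label{eq:Tlip}
|T_a'(r)|\le C\,|1-1/r|\qquad\text{for all }a,r>0.
\end{equation}
This gives $0\le T_a(r)\le C\min\{|r-1|^2,|r-1|\}$ for $r\ge\frac12$. The same bound holds for $0\le r\le\frac12$, where $0\le T_a(r)\le T_a(0)=\int_0^at\,\Theta''(t)\,dt\le2$. Combining the bounds on $U_x$ and $T_a$, we obtain
\begin{equation}\label{eq:dom}
0\le T_a(U_x(y))\le C\min\{|y|^2,|y|^s\}\qquad\text{for all }a>0,\ x\in\Omega,\ y\in\R^N.
\end{equation}
Consequently,
\[
G_x(a)=c_{N,s}\int_{\R^N}\frac{T_a(U_x(y))}{|y|^{N+2s}}\,dy
\]
is bounded uniformly in $x$ and $a$.

With $a=u(x)/\eps$, the definitions give
\[
v_\eps(x)-v_\eps(x+\delta(x)y)=\Theta'(a)\bigl(u(x)-u(x+\delta(x)y)\bigr)-\eps\,T_a(U_x(y)).
\]
Multiply by $c_{N,s}\delta(x)^{-2s}|y|^{-N-2s}$ and take the principal value integral in $y$. Since $\Ds u=f(u)$ and $\delta^{-2s}=\psi^2/u^2$, we find, for $x\in\Omega$,
\begin{equation}\label{eq:chain}
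\Ds v_\eps(x)=\Theta'(a)f(u(x))-\frac{\eps}{u(x)^2}\,\psi(x)^2G_x(a),
\qquad a=\frac{u(x)}\eps.
\end{equation}

\subsection{The limit at the boundary}

For a unit vector $\nu$, let $W_\nu(y)=(1+\nu\cdot y)_+^s$. Then $|W_\nu(y)-1|\le C\min\{|y|,|y|^s\}$, so \eqref{eq:dom} also holds with $W_\nu$ in place of $U_x$. Thus
\[
G(a)=c_{N,s}\int_{\R^N}\frac{T_a(W_\nu(y))}{|y|^{N+2s}}\,dy
\]
is bounded and continuous on $(0,\infty)$. By rotation invariance, it does not depend on $\nu$. The next lemma is the only place where the constancy of $\psi$ on $\partial\Omega$ is used.

\begin{lemma}[Half-space limit]\label{lem:limit}
The bounded nondecreasing function
\[
\omega(r)=\sup\bigl\{|\psi(x)^2G_x(a)-C_0^2G(a)|:\ a>0,\ x\in\Omega,\ \delta(x)\le r\bigr\}
\]
tends to $0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $x_n\in\Omega$ converge to a point $x_0\in\partial\Omega$, and let $a_n>0$ be arbitrary. Since $\overline\Omega$ is compact and $\psi(x_n)\to C_0$, it suffices to show that $G_{x_n}(a_n)-G(a_n)\to0$.

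Let $\nu$ be the inner unit normal at $x_0$, and let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Almost everywhere, $\nabla d$ is the inner unit normal at the nearest boundary point. The normal is continuous, so the Lipschitz constant of $d(x)-\nu\cdot x$ on $B_r(x_0)$ tends to $0$ with $r$. For each fixed $y$, therefore,
\[
\frac{d(x_n+\delta(x_n)y)}{\delta(x_n)}\longrightarrow1+\nu\cdot y.
\]
If $1+\nu\cdot y<0$, then $U_{x_n}(y)=0=W_\nu(y)$ for large $n$. If $1+\nu\cdot y>0$, then $U_{x_n}(y)\to W_\nu(y)>0$ by the continuity of $\psi$, and by \eqref{eq:Tlip} the functions $T_{a_n}$ are uniformly Lipschitz near $W_\nu(y)$. In both cases
\[
T_{a_n}(U_{x_n}(y))-T_{a_n}(W_\nu(y))\longrightarrow0.
\]
This covers almost every $y$, and the claim follows from \eqref{eq:dom} by dominated convergence.
\end{proof}

\begin{proposition}[Truncation estimate]\label{prop:trunc}
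For $h>0$, let $g_\eps(h)=\Theta'(h/\eps)f(h)-\eps\,C_0^2h^{-2}G(h/\eps)$. Then
\[
\lim_{\eps\to0}\int_\Omega\bigl|\Ds v_\eps-g_\eps(u)\bigr|\,|\nabla v_\eps|\,dx=0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:comp},
\[
\bigl|\Ds v_\eps-g_\eps(u)\bigr|\le C\eps\,\delta^{-2s}\omega(\delta)\qquad\text{in }\Omega.
\]
Moreover, $|\nabla v_\eps|\le|\nabla u|\le C\delta^{s-1}$, and $\nabla v_\eps=0$ where $u\le\eps$. By \eqref{eq:comp}, there is $c>0$ such that $u>\eps$ implies $\delta>r_\eps:=c\,\eps^{1/s}$. As $\Omega$ is bounded and of class $C^1$, we have $|\{0<\delta\le r\}|\le Cr$ for all $r>0$. Summing over the layers $\{2^{j-1}r_\eps<\delta\le2^jr_\eps\}$, we bound the integral in the statement by
\[
C\eps\int_{\{\delta>r_\eps\}}\frac{\omega(\delta)}{\delta^{1+s}}\,dx
\le C\eps\sum_{j\ge1}\frac{\omega(2^jr_\eps)}{(2^jr_\eps)^s}
\le C\sum_{j\ge1}2^{-js}\,\omega(2^jr_\eps).
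\]
The last sum tends to $0$, because $\omega$ is bounded and each term tends to $0$ by Lemma~\ref{lem:limit}.
\end{proof}

\section{Radial Symmetry and Ball Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Propositions~\ref{prop:mid} and~\ref{prop:trunc} show that $\mathcal A_\eps\to0$. The integrand of $\mathcal A_\eps$ is nonnegative, and $\Theta'(h/\eps)\to1$ for each $h>0$. Fatou's lemma gives
\[
\iint(m_I-m_J)F_1(I,J)\,d\mu(I)\,d\mu(J)=0.
\]
By Lemma~\ref{lem:two}, $m_I=m_J$ for almost every pair of chords. So there is $m\in\R$ with $m_I=m$ for $\mu$-almost every $I$. Disjoint open intervals cannot share a midpoint. Hence, for almost every $(z,h)$, the set $\{t:u(t,z)>h\}$ is empty or a single interval centered at $m$. It follows that
\[
u(t,z)=\int_0^\infty\mathbf 1_{\{u(t,z)>h\}}\,dh
\]
is a nonincreasing function of $|t-m|$ for almost every $z$, and by continuity for every $z$. In particular, the hyperplane $\{t=m\}$ contains the barycenter $\int x\,u\,dx\big/\int u\,dx$.

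Place the origin at this barycenter. The hypotheses are invariant under rotations, so for every unit vector $e$ the restriction of $u$ to each line parallel to $e$ is a nonincreasing function of $|x\cdot e|$. Given distinct points with $|x|\le|y|$, take $e=(y-x)/|y-x|$. Then $x$ and $y$ have the same component orthogonal to $e$, so $|x\cdot e|\le|y\cdot e|$ and $u(x)\ge u(y)$. Thus $u$ is radial and nonincreasing, and the bounded open set $\Omega=\{u>0\}$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a nonnegative minimizer $u$ in \eqref{eq:lambda}. Lemma~\ref{lem:reg} provides the positivity, regularity, and gradient bound required in Theorem~\ref{thm:rigid}. By \eqref{eq:EL} and Proposition~\ref{prop:const}, $u$ solves \eqref{eq:over} with $f(h)=\lambda_{s,p}(\Omega)h^{p-1}$. Hence $\Omega$ is a ball.
\end{proof}

\begin{remark}
Theorem~\ref{thm:rigid} also contains the rigidity statement \cite[Theorem~1.2]{Deng}. There $u\ge0$ is a nontrivial bounded weak solution in a $C^3$ domain, with $f(h)=\Lambda h^q$, $\Lambda>0$, and $0<q<1$. Such a solution is continuous by \cite[Proposition~1.1]{RS} and positive in $\Omega$ by the strong maximum principle, so the boundary condition gives \eqref{eq:comp}. Then $0\le U_x\le C(1+|y|)^s$ in $\R^N$, $U_x\ge C^{-1}$ in $B_{1/2}$, and
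\[
\Ds U_x=\Lambda\,\delta(x)^{2s}u(x)^{q-1}\,U_x^q\qquad\text{in }B_1,
\]
with a coefficient bounded independently of $x$. Since $h^q$ is smooth for $h>0$, iterating the interior Schauder estimates \cite[Corollaries~2.4 and~2.5]{RS} bounds $U_x$ in $C^2$ near the origin, uniformly in $x$. Thus $u\in C^2(\Omega)$ and $|\nabla u|\le C\delta^{s-1}$, as required.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DFW}
S.~M. Djitte, M.~M. Fall, and T.~Weth,
\emph{A fractional Hadamard formula and applications},
Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper 231. Statements are numbered as in arXiv:2002.07719.

\bibitem{Deng}
Z.~Deng,
\emph{Ball rigidity of local minimizing domains for the best fractional Sobolev constant: the subquadratic case},
arXiv:2609.13215 (2026).

\bibitem{FJ}
M.~M. Fall and S.~Jarohs,
\emph{Overdetermined problems with fractional Laplacian},
ESAIM Control Optim. Calc. Var. \textbf{21} (2015), 924--938.

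\bibitem{DM}
S.~M. Djitte and I.~A. Minlend,
\emph{Shape derivative approach to fractional overdetermined problems},
arXiv:2506.00268 (2025).

\bibitem{Brock00}
F.~Brock,
\emph{Continuous rearrangement and symmetry of solutions of elliptic problems},
Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

\bibitem{CHVY}
J.~A. Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao,
\emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics},
Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{DV}
M.~G. Delgadino and M.~Vaughan,
\emph{Continuous symmetrizations and uniqueness of solutions to nonlocal equations},
Anal. PDE \textbf{18} (2025), 2325--2366.

\bibitem{Brock16}
F.~Brock,
\emph{Symmetry for a general class of overdetermined elliptic problems},
arXiv:1512.05126 (2015).

\bibitem{RS}
X.~Ros-Oton and J.~Serra,
\emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary},
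J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\end{thebibliography}

\end{document}
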